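\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcounter{art}[subsection]
\renewcommand{\theart}{\thesubsection.\arabic{art}}
\newcommand{\art}[1]{\par\medskip\refstepcounter{art}\noindent{\bf(\theart)} {\it #1.}\ }
\newcommand{\sub}[1]{\subsection{#1}\leavevmode\nopagebreak}
\newcommand{\pref}[1]{\textup{(\ref{#1})}}
\newtheorem*{theorem}{Theorem}
\newtheorem*{proposition}{Proposition}
\newtheorem*{lemma}{Lemma}

\newcommand{\bC}{\mathbf{C}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\GL}{\mathbf{GL}}
\newcommand{\GA}{\mathbf{GA}}
\newcommand{\Sp}{\mathbf{Sp}}
\newcommand{\bO}{\mathbf{O}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
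\newcommand{\cD}{\mathcal{D}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\FI}{\mathrm{FI}}
\newcommand{\Vect}{\mathrm{Vec}}
\newcommand{\fin}{\mathrm{f}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Fun}{Fun}

\title{Matrix coefficients and stable representation theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorems of Sam and Snowden that describe the stable representation categories of the general linear, orthogonal, symplectic, general affine and symmetric groups by diagrams, twisted commutative algebras, Schur functors and universal properties. The proof rests on one object: the ring of functions on the group generated by finitely many rows of a matrix. It uses no information about irreducible representations, in finite or infinite rank.
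\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\sub{Overview}

\art{Stable representations}
Sam and Snowden \cite{SS} attach a tensor category $\Rep(G)$ to each of five groups of infinite rank: $\GL$, $\bO$, $\Sp$, $\GA$ and $\fS$. Their main result is a list of equivalent descriptions of these categories, which we collect in Theorem~\pref{main}. They treat the groups one at a time, and ask for a uniform argument \cite[(8.1)]{SS}.

Apart from formalities, the descriptions amount to three facts:
\begin{itemize}
\item Diagrams give a basis for the maps between tensor powers of the standard representation.
\item Tensor powers are injective objects.
\item Every object embeds in a finite sum of tensor powers.
\end{itemize}

\art{Purpose of this paper}
We derive all three facts from one instance of Frobenius reciprocity. The only results we quote for this are complete reducibility in finite rank and Witt's extension theorem. A single criterion covers the five groups. It is checked once for $\GL$, $\bO$, $\Sp$ and $\GA$ together, and once for $\fS$. The classification of simple objects, which is the starting point in \cite{SS}, becomes a corollary.

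\art{Example: the orthogonal group}
The first $d$ rows of an orthogonal matrix satisfy quadratic equations. In infinite rank each equation involves infinitely many entries, and no polynomial relation survives. The entries of these rows therefore generate a polynomial ring
\[
R_d=\Sym(\bV)^{\otimes d},
\]
where $\bV$ is the standard representation. This is a sum of summands of tensor powers, and $\bV^{\otimes d}$ is one of its summands. On the other hand, taking matrix coefficients identifies $\Hom_{\bO}(M,R_d)$ with the space of functionals on $M$ invariant under ``$\bO(\infty-d)$.'' Complete reducibility shows that this space is exact in $M$, and that it is non-zero when $M\ne0$ and $d$ is large. So tensor powers are injective, and there are enough of them.

\sub{The main theorem}

\art{The groups}\label{groups}
Let $\bU$ have basis $e_1,e_2,\dots$. Each group $G$ consists of the automorphisms of $\bU$ that agree with the identity matrix outside a finite block and preserve the following structure.
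\begin{itemize}
\item $\bO$ and $\Sp$: the bilinear form $\omega$ with $\omega(e_{2k-1},e_{2k})=1$, $\omega(e_{2k},e_{2k-1})=\eps$, and all other values on basis vectors zero. Here $\eps=-1$ for $\Sp$, and $\eps=1$ otherwise.
\item $\GL$: the symmetric form $\omega$, the span $\bV$ of the odd basis vectors, and the span $\bV_*$ of the even ones. This is $\GL(\infty)$ acting on the sum of its standard representation and the restricted dual.
\item $\GA$: the functional $t=e_1^*$.
\item $\fS$: the set of basis vectors.
\end{itemize}
For $\GL$, every finite set is understood to be colored with two colors, integers are colored by parity, and functions preserve colors. We write $\bU^x$ for $\bV$ or $\bV_*$, according to the color of $x$. For the other groups there is one color, and $\bU^x=\bU$. For a finite set $L$, put
\[
T_L=\bigotimes_{x\in L}\bU^x.
\]
The category $\Rep(G)$ consists of the subquotients of finite direct sums of the $T_L$. (For $\GA$ it is called $\Rep^{\rm pol}(\GA)$ in \cite{SS}.)

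\art{Diagrams}\label{diagrams}
The {\bf downwards diagram category} $\cD=\cD_G$ is the linear category whose objects are finite sets, and whose morphisms $L\to L'$ are linear combinations of the following diagrams.
\begin{itemize}
\item $\GL$, $\bO$, $\Sp$: a partial matching on $L$ with oriented edges, and a bijection from the unmatched points to $L'$. Reversing an edge multiplies the diagram by $\eps$. For $\GL$, edges join points of opposite colors.
\item $\GA$: a subset of $L$, and a bijection from its complement to $L'$. Thus $\cD_{\GA}^{\op}$ is the linearization of the category $\FI$ of finite sets and injections.
\item $\fS$: a set partition of $L\amalg L'$ all of whose blocks meet $L$.
\end{itemize}
Diagrams compose by gluing, and disjoint union makes $\cD$ symmetric monoidal. There is a symmetric monoidal functor $T\colon\cD\to\Rep(G)$ with $L\mapsto T_L$. An edge acts by $\omega$, and a point of the chosen subset acts by $t$. For $\fS$, the space $T_L$ has a basis $e_\alpha$ indexed by functions $\alpha\colon L\to\bN$. A partition sends $e_\alpha$ to $e_\beta$ if $\alpha\amalg\beta$ is constant on each block, and to $0$ if there is no such $\beta$.

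We give $\Mod_{\cD}$ the convolution product $\otimes_\#$: a map $X\otimes_\#Y\to Z$ is a natural family $X_L\otimes Y_{L'}\to Z_{L\amalg L'}$. We give $\Mod_{\cD^{\op}}$ the product $\otimes_*$: a map $Z\to X\otimes_*Y$ is a natural family $Z_{L\amalg L'}\to X_L\otimes Y_{L'}$. For $\Sp$, both products are thus formed among modules that obey the sign rule.

\art{Structured objects}\label{structured}
For a tensor category $\cA$, let $\cT(\cA)$ be the category of the following objects, with structure-preserving maps as morphisms.
\begin{itemize}
\item $\GL$: two objects with a pairing $E^+\otimes E^-\to\mathbf{1}$.
\item $\bO$, $\Sp$: an object $E$ with an $\eps$-symmetric pairing $E\otimes E\to\mathbf{1}$.
\item $\GA$: an object $E$ with a map $t\colon E\to\mathbf{1}$.
\item $\fS$: a coassociative cocommutative counital coalgebra $(E,\Delta,\eta)$ with an associative commutative product $m$, such that $m\Delta=1$ and $\Delta m=(m\otimes1)(1\otimes\Delta)$.
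\end{itemize}
The space $\bU$ is an object of $\cT(\Rep(G))$. For $\fS$ one takes $\Delta e_i=e_i\otimes e_i$, $\eta e_i=1$ and $m(e_i\otimes e_j)=\delta_{ij}e_i$. The span $\bC^d$ of $e_1,\dots,e_d$ inherits this structure.

\art{Statement}\label{main}
Below, $\bE$ and $\bE'$ are copies of $\bC^\infty$. Modules over twisted commutative algebras, and their product $\ast^A$, are recalled in \pref{tca}.

\begin{theorem}[Sam--Snowden]
Let $G$ be one of the five groups.
\begin{enumerate}[\rm(a)]
\item The functors $M\mapsto\Hom_G(M,T)$ and $X\mapsto\Hom_{\cD}(X,T)$ are quasi-inverse contravariant tensor equivalences between $\Rep(G)$ and $\Mod_{\cD}^{\fin}$. Moreover, $\Rep(G)\simeq\Mod^{\fin}_{\cD^{\op}}$ as tensor categories.
\item For $G=\GL,\bO,\Sp,\GA$ there is a tensor equivalence $\Rep(G)\simeq(\Mod_A^{\fin},\ast^A)$, where $A$ is, respectively,
\[
\Sym(\bE\otimes\bE'),\quad\Sym(\Sym^2\bE),\quad\Sym({\textstyle\bigwedge^2}\bE),\quad\Sym(\bE).
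\]
For $A=\Sym(\bE)$, the abelian category $\Rep(\fS)$ is equivalent to $\Rep(\GA)$, to $\Mod_A^{\fin}$, and to the Serre quotient $\Mod_A^{\rm fg}/\Mod_A^{\fin}$.
\item Let $\cA$ be a tensor category. Evaluation at $\bU$ is an equivalence from the category of left-exact tensor functors $\Rep(G)\to\cA$ to $\cT(\cA)$.
\item For $E\in\cT(\Vect)$, let $M\mapsto S_M(E)$ be the functor attached to $E$ by {\rm(c)}. Let $\cT_1$ be any full subcategory of $\cT(\Vect^{\fin})$ containing $\bC^d$ for all even $d>0$. Then $M\mapsto S_M$ is a fully faithful left-exact tensor functor $\Rep(G)\to\Fun(\cT_1,\Vect^{\fin})$.
\end{enumerate}
\end{theorem}

Part (a) is \cite[(3.2.11), (4.2.6), (4.2.12), (5.2.3), (6.3.30)]{SS}. Part (b) is in \cite[\S\S3.3, 4.3, 5.3, 6.2]{SS}, and parts (c) and (d) are in \cite[\S\S3.4, 4.4, 5.4, 6.4]{SS}. We do not revisit the applications given there, such as $\operatorname{Ext}$ groups and branching rules, or the results on derived specialization quoted there from other papers.

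\sub{Relation to other work}

\art{The original proof}
For the classical groups, \cite{SS} begins with Weyl's traceless tensor construction, and continues with characters and an analysis of weights. For $\fS$ it uses partition algebras, the structure theory of $\Sym(\bE)$-modules from \cite{SS1}, and a study of projective modules over the partition category. None of this is needed here.

One step deserves comment. In \cite[(2.1.10)]{SS}, the injectivity of the map $M\to\Hom_{\cD}(\Hom_G(M,T),T)$ is presented as formal. It says that maps to tensor powers separate the points of $M$, and this requires proof. Indeed, take the trivial diagram category, and take the simple $\bC[x]/(x^2)$-module as kernel. The hypotheses of the criterion \cite[(2.1.11)]{SS} then hold, but its conclusion fails. We prove the required statement in \pref{criterion}.

\art{Infinite rank Lie algebras}
Dan-Cohen, Penkov and Serganova \cite{DPS} proved injectivity of tensor powers, and a form of (a) without tensor products, for the classical Lie algebras. They build on the socle filtrations found by Penkov and Styrkas \cite{PS}. See \cite{Se,GS} for superalgebras. Finding injectives inside dual or coinduced modules is a standard device in this subject. Those papers also need a description of the simple objects by highest weights, which we avoid.

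\art{The symmetric group}
The closest precedent for our method is due to Rovinsky \cite{Ro}. For $\fS$ and similar permutation groups, he shows by averaging that the trivial representation of an open subgroup is injective, and then coinduces it. For $G=\fS$, our proof of injectivity is in substance his. The equivalence between finite length and generic $\FI$-modules is from \cite{SS1}, and another proof is in \cite{GLX}. What appears to be new here is the observation that, for the other four groups, a polynomial ring plays the role of the coinduced module, and that the whole theorem can be read off from it.

\art{Tensor spaces}
Snowden \cite{Sn} and Harman--Snowden \cite{HS}, extending \cite{NSS}, treat forms of arbitrary degree. Their theory goes well beyond the classical groups. It passes through semi-linear representations and a shift theorem for $\GL$-algebras. Our \pref{witt} and \pref{section} are elementary cases of their homogeneity and universality. Danelon and Snowden \cite{DS} deduce a first fundamental theorem of invariant theory from that theory, whereas we argue in the opposite direction.

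\art{Other borrowed ideas}
Computing invariants from Witt's theorem is classical. Studying an infinite rank group through the finite corners of its matrices is familiar from the work of Olshanski and Neretin; see \cite{Ne}. The material of \S\ref{ss:formal} is standard category theory, and convolution is due to Day \cite{Day}. The formal deductions in \S\ref{s:desc} largely follow \cite{SS}. We give their proofs so that no result of that paper is assumed.

\sub{Organization}

In \S\ref{s:prelim} we prove a criterion for injectivity and a criterion for equivalence. We check the first for the classical and affine groups in \S\ref{s:linear}, and for the symmetric group in \S\ref{s:sym}. The main theorem is deduced in \S\ref{s:desc}.

\sub{Notation and conventions}

\art{Notation}
We work over $\bC$, and put $\bN=\{1,2,\dots\}$. Abelian categories, and functors between linear categories, are $\bC$-linear. We write $\Mod_\Lambda$ for the category of functors $\Lambda\to\Vect$. The superscripts $\fin$ and ${\rm fg}$ mean finite length and finitely generated. The letter $d$ denotes a positive even integer, and $\bU_{>d}$ is the span of the $e_i$ with $i>d$. References to \cite{SS} follow the version of May 2015.

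\art{Tensor categories}
A {\bf tensor category} is an abelian symmetric monoidal category whose product is bilinear and left-exact in each variable. A {\bf tensor functor} is a strong symmetric monoidal functor.

Left-exactness of the product is used tacitly in \cite{SS}, and (c) is false without it. To see this, take $G=\GA$, let $\cA$ be the category of modules over $B=\bC[x]/(x^2)$, and let $E=B$ with $t=x$. A left-exact tensor functor attached to $E$ would send the inclusion $(\ker t)^{\otimes2}\subset\bU^{\otimes2}$ to the map $xB\otimes_BxB\to B$, which is not injective.

\art{Quoted results}
We use two textbook theorems.
\begin{itemize}
\item {\bf Complete reducibility.} Finite dimensional rational representations of $\GL(n)$, $\bO(n)$, $\Sp(2n)$ and finite groups are semi-simple \cite[\S3.3]{GW}.
\item {\bf Witt's theorem.} In a finite dimensional non-degenerate orthogonal or symplectic space, every isometric isomorphism between two subspaces extends to an isometry of the whole space \cite[Theorem~3.9]{Ar}.
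\end{itemize}
Three further standard facts enter only in \S\ref{s:desc}, to translate between descriptions, and are stated there.

\section{Preliminaries}\label{s:prelim}

\sub{Matrix coefficients}

\art{The group $H_d$ and the ring $R_d$}
Let $H_d\subset G$ be the subgroup that fixes $\bC^d$ pointwise and preserves $\bU_{>d}$. Every vector in an object of $\Rep(G)$ is fixed by some $H_d$.

Let $R_d$ be the unital algebra of functions on $G$ generated by the entries $g_{ij}=e_i^*(ge_j)$ with $i\le d$ and $j\in\bN$. The group $G$ acts on $R_d$ by $(hf)(g)=f(gh)$. Given a functional $\lambda$ on a representation $M$, the {\bf matrix coefficient map}
\[
\widehat\lambda(v)=\bigl(g\mapsto\lambda(gv)\bigr)
\]
is an equivariant map from $M$ to functions on $G$.

\art{Coinvariants}\label{coinv}
This is our only use of complete reducibility for the groups $G$.

\begin{lemma}
The coinvariants functor $M\mapsto M_{H_d}$ is exact on $\Rep(G)$, and the map $M^{H_d}\to M_{H_d}$ is injective.
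\end{lemma}

\begin{proof}
The group $H_d$ is the increasing union of the groups $H_{d,n}=H_d\cap\GL(\bC^n)$, for $n>d$ even. Each is a general linear, orthogonal, symplectic or finite group. Each $T_L$, and hence each $M$, is a union of finite dimensional rational representations of $H_{d,n}$. By complete reducibility, $M_{H_{d,n}}$ is exact in $M$ and $M^{H_{d,n}}\to M_{H_{d,n}}$ is bijective. In particular, $M^{H_d}$ injects into every $M_{H_{d,n}}$. Now use $M_{H_d}=\varinjlim M_{H_{d,n}}$.
\end{proof}

\art{A criterion for injectivity}\label{criterion}
Let $\cI$ be a set of representations, each a direct summand of some $T_L$. Consider the following conditions.
\begin{enumerate}
\item[(R1)] If $\lambda$ is an $H_d$-invariant functional on $T_L$, then $\widehat\lambda$ takes values in $R_d$.
\item[(R2)] Each $R_d$ embeds in a direct sum of members of $\cI$, and each member of $\cI$ is a summand of some $R_d$.
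\item[(R3)] Each $T_L$ is a finite direct sum of members of $\cI$, and $\sum_{I\in\cI}\dim\Hom_G(T_L,I)<\infty$.
\end{enumerate}

\begin{proposition}
Suppose that these conditions hold. Then each $T_L$ is injective in $\Rep(G)$. Every object has finite length, and embeds in a finite direct sum of members of $\cI$.
\end{proposition}

\begin{proof}
We claim that $\lambda\mapsto\widehat\lambda$ is an isomorphism
\begin{equation}\label{frob}
(M_{H_d})^*\cong\Hom_G(M,R_d)
\end{equation}
for all $M\in\Rep(G)$. Write $M$ as a quotient of a submodule $N$ of a finite sum of $T_L$'s. An $H_d$-invariant functional $\lambda$ on $M$ pulls back to $N$, and by \pref{coinv} it extends to an $H_d$-invariant functional on the sum. So $\widehat\lambda$ takes values in $R_d$ by (R1). Conversely, let $f\colon M\to R_d$ be equivariant, and put $\lambda(v)=f(v)(1)$. Then $\lambda(gv)=f(v)(g)$, so $f=\widehat\lambda$. The functional $\lambda$ is $H_d$-invariant because functions in $R_d$ are constant on $H_d$. This proves the claim.

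By \eqref{frob} and \pref{coinv}, the functor $\Hom_G(-,R_d)$ is exact on $\Rep(G)$. So the members of $\cI$ are injective by (R2), and the $T_L$ are injective by (R3).

Suppose that $M\ne0$. Then $M^{H_d}\ne0$ for some $d$, so $M_{H_d}\ne0$ by \pref{coinv}. Hence $M$ has a non-zero map to $R_d$, and by (R2) to a member of $\cI$. Thus
\[
\ell(M)=\sum_{I\in\cI}\dim\Hom_G(M,I)
\]
is positive on non-zero objects. It is additive in exact sequences, and therefore finite by (R3). So $M$ has length at most $\ell(M)$. Finally, bases of the spaces $\Hom_G(M,I)$ define a map from $M$ to a sum of $\ell(M)$ members of $\cI$. Any map from its kernel to a member of $\cI$ extends to $M$, and so is zero. The kernel therefore vanishes.
\end{proof}

\sub{Representations of categories}\label{ss:formal}

\art{A criterion for equivalence}\label{formal}
Let $\cC$ be an abelian category whose objects have finite length. Let $K\colon\Lambda\to\cC$ be a fully faithful functor from an essentially small linear category. Assume that each $K_L$ is injective, and that every object embeds in a finite sum of $K_L$'s. Every $M$ then has a {\bf copresentation} $0\to M\to K^0\to K^1$ by such sums.

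For a functor $F\colon\Lambda\to\cA$ to an abelian category and a finitely presented $\Lambda$-module $X$, let $\Hom_\Lambda(X,F)\in\cA$ represent the functor $B\mapsto\Hom_\Lambda(X,\Hom_{\cA}(B,F))$. This object exists: it is $F_L$ when $X$ is $P_L=\Hom_\Lambda(L,-)$, and a presentation of $X$ exhibits it as a kernel in general.

\begin{proposition}
\leavevmode
\begin{enumerate}[\rm(i)]
\item The functor $\Psi(M)=\Hom_{\cC}(M,K)$ is a contravariant equivalence $\cC\to\Mod_\Lambda^{\fin}$, with quasi-inverse $\Hom_\Lambda(-,K)$.
\item For any abelian category $\cA$, restriction along $K$ is an equivalence from left-exact functors $\cC\to\cA$ to functors $\Lambda\to\cA$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) The functor $\Psi$ is exact, and $\Psi(K_L)=P_L$. The natural maps
\[
\Hom_{\cC}(N,M)\to\Hom_\Lambda(\Psi M,\Psi N),\qquad M\to\Hom_\Lambda(\Psi M,K)
\]
are isomorphisms for $M=K_L$ by Yoneda's lemma. All terms are left-exact in $M$, so they are isomorphisms for all $M$. Thus $\Psi$ is an anti-equivalence onto the finitely presented modules.

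A finitely generated submodule of $P_L$ is the image of some $\Psi(K^0)\to\Psi(K_L)$, so it corresponds to a quotient of $K_L$. Chains of such submodules therefore have bounded length. The same bound holds for arbitrary strict chains, as one sees by choosing a new element at each step. So $P_L$ has finite length, and a module is finitely presented if and only if it has finite length.

(ii) A functor $F$ on $\Lambda$ has the left-exact extension $M\mapsto\Hom_\Lambda(\Psi M,F)$. A natural transformation between the restrictions of two left-exact functors extends uniquely to $M$, by taking kernels in a copresentation. The extension is well-defined and natural because, by injectivity, maps in $\cC$ lift to maps of copresentations.
\end{proof}

\art{Tensor products}\label{tensor}
Suppose in addition that $\cC$ is a tensor category, and that $\Lambda$ and $K$ are symmetric monoidal.

\begin{proposition}
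The functor $\Psi$ is a tensor functor for $\otimes_\#$. If $\cA$ is a tensor category, restriction is an equivalence from left-exact tensor functors $\cC\to\cA$ to symmetric monoidal functors $\Lambda\to\cA$.
\end{proposition}

\begin{proof}
The rule $(f,f')\mapsto f\otimes f'$ defines a map $\Psi M\otimes_\#\Psi N\to\Psi(M\otimes N)$, compatible with units, associativity and symmetry. By its defining property, $\otimes_\#$ is right-exact and $P_L\otimes_\#P_{L'}=P_{L\amalg L'}$. So the map is an isomorphism for $M=K_L$ and $N=K_{L'}$. Both sides turn a copresentation in either variable into a presentation, so it is always an isomorphism.

Let $F\colon\cC\to\cA$ be left-exact. Then $F(M)\otimes F(N)$ and $F(M\otimes N)$ are left-exact in each variable. By \pref{formal}(ii), applied one variable at a time, a natural isomorphism between them on $\Lambda\times\Lambda$ extends uniquely to $\cC\times\cC$. By the same uniqueness, the axioms for tensor functors and for their morphisms hold on $\cC$ once they hold on $\Lambda$.
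\end{proof}

\section{The classical and general affine groups}\label{s:linear}

In this section $G$ is $\GL$, $\bO$, $\Sp$ or $\GA$. For $\GA$ we put $\omega=0$.

\sub{Gram matrices}

\art{Orbits of tuples}\label{witt}
A {\bf tuple} is a family $v=(v_x)_{x\in L}$ with $v_x\in\bU^x$. Its {\bf Gram matrix} is $\gamma(v)=(\omega(v_x,v_y))$. This lies in the vector space $X_L$ of matrices $c$ with $c_{yx}=\eps c_{xy}$. For $\GL$ we also require $c_{xy}=0$ when $x$ and $y$ have the same color, and for $\GA$ we take $X_L=0$.

\begin{lemma}
Two linearly independent tuples with the same Gram matrix, and for $\GA$ the same values of $t$, lie in one $G$-orbit. If both are contained in $\bU_{>d}$, they lie in one $H_d$-orbit.
\end{lemma}

\begin{proof}
We work in a space $\bC^n$, with $n$ even, that contains both tuples. For $\bO$ and $\Sp$ the first claim is Witt's theorem.

For the other groups, let $\pi\colon E\to F$ be a linear map of finite dimensional spaces, and let $\phi\colon W\to W'$ be an isomorphism of subspaces of $E$ with $\pi\phi=\pi|_W$. Then $\phi$ extends to an automorphism $g$ of $E$ with $\pi g=\pi$. Indeed, extend $\phi|_{W\cap\ker\pi}$ to an automorphism of $\ker\pi$. Together with $\phi$, this gives an automorphism of $W+\ker\pi=W'+\ker\pi$, which we extend by the identity on a complement.

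For $\GA$, apply this with $\pi=t$. For $\GL$, the covectors of each tuple define a surjection from $\bV\cap\bC^n$ to a coordinate space. After moving one tuple by $G$, the two surjections are equal, and we take this map as $\pi$.

The second claim follows because $H_d$ acts on $\bU_{>d}$ as a copy of $G$ or, for $\GA$, as the full group $\GL(\infty)$.
\end{proof}

\art{A tuple with given Gram matrix}\label{section}
Fix $d$ and $L$. For each $x\in L$, choose a different pair $\{a_x,b_x\}=\{e_{2k-1},e_{2k}\}$ in $\bU_{>d}$. We take $a_x=e_{2k-1}$, except that $a_x=e_{2k}$ when $\bU^x=\bV_*$. For a tuple $u$ in $\bC^d$ and a matrix $c\in X_L$, put $c'=c-\gamma(u)$ and
\[
\sigma(u,c)_x=u_x+a_x+\tfrac12\sum_{y\in L}c'_{yx}\,b_y.
\]
This vector lies in $\bU^x$, and
\[
\omega\bigl(\sigma(u,c)_x,\sigma(u,c)_y\bigr)=\omega(u_x,u_y)+\tfrac12c'_{xy}+\tfrac12\eps c'_{yx}=c_{xy}.
\]
So $\sigma(u,c)$ is a tuple with Gram matrix $c$ that depends polynomially on $(u,c)$. Its projection to $\bC^d$ is $u$. Its projection to $\bU_{>d}$ is linearly independent, because of the terms $a_x$.

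\art{Invariant functionals}\label{fft}
Let $\Gamma$ be a partial matching on $L$ as in \pref{diagrams}, with one orientation fixed for each edge; for $\GA$, take $\Gamma$ empty. For a function $i$ from the unmatched points to $\{1,\dots,d\}$, define a functional on $T_L$ by
\[
\lambda_{\Gamma,i}(v)=\prod_{(x,y)\in\Gamma}\omega(v_x,v_y)\prod_{z\text{ unmatched}}e^*_{i(z)}(v_z).
\]
Here and below we write $\lambda(v)$ for $\lambda(\bigotimes_xv_x)$.

\begin{proposition}
The $\lambda_{\Gamma,i}$ form a basis for the $H_d$-invariant functionals on $T_L$.
\end{proposition}

\begin{proof}
They are invariant. Their values on $\sigma(u,c)$ are distinct monomials in the coordinates of $(u,c)$, so they are independent.

Let $\lambda$ be invariant, and consider the polynomial $p(u,c)=\lambda(\sigma(u,c))$. Let $v$ be a tuple, with projection $u$ to $\bC^d$. If its projection to $\bU_{>d}$ is linearly independent, then $v$ is $H_d$-conjugate to $\sigma(u,\gamma(v))$ by \pref{witt}. Hence
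\[
\lambda(v)=p(u,\gamma(v)).
\]
Such $v$ are dense among tuples in $\bC^n$ for all large $n$, so the identity holds for all $v$.

Now multiply one vector $v_x$ by a scalar $s$. This multiplies $\lambda(v)$ by $s$. It multiplies $u_x$ and the Gram entries $c_{xy}$ with $y\ne x$ by $s$, and $c_{xx}$ by $s^2$. Every pair $(u,c)$ comes from some $v$, so each monomial of $p$ involves each index $x$ exactly once. These monomials are the $\lambda_{\Gamma,i}$.
\end{proof}

\sub{\texorpdfstring{The ring $R_d$ and the diagram category}{The ring Rd and the diagram category}}

\art{The structure of $R_d$}\label{free}
Put $J=\{1,\dots,d\}$, except that $J=\{2,\dots,d\}$ for $\GA$. For $i\in J$, the matrix coefficient map of $e_i^*$ sends $\bU^i$ to $R_d$, by $e_j\mapsto g_{ij}$.

\begin{proposition}
These maps induce an equivariant isomorphism $\bigotimes_{i\in J}\Sym(\bU^i)\cong R_d$.
\end{proposition}

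\begin{proof}
Consider the entries $g_{ij}$ with $i\in J$ and $j$ of the same color as $i$. They generate $R_d$, since the other entries in the first $d$ rows are constant on $G$. We must show that they are algebraically independent.

Fix $n$, and let $e$ be the tuple $(e_1,\dots,e_n)$. Let $u=(u_1,\dots,u_n)$ be any tuple in $\bC^d$, subject for $\GA$ to $t(u_j)=t(e_j)$. By \pref{witt}, some $g\in G$ carries $e$ to $\sigma(u,\gamma(e))$. Then $g_{ij}=e_i^*(u_j)$ for $i\le d$ and $j\le n$. So any finitely many of our entries can be given arbitrary values.
\end{proof}

\art{Verification of the criterion}\label{linear}
Let $\cI$ consist of the $T_L$, with one $L$ from each isomorphism class.

\begin{theorem}
The functor $T\colon\cD\to\Rep(G)$ is fully faithful, and {\rm(R1)--(R3)} hold.
\end{theorem}

\begin{proof}
For a function $i\colon L\to J$, let $\mu_i\colon T_L\to R_d$ place the factor indexed by $x$ in $\Sym(\bU^{i(x)})$ and multiply. The matrix coefficient map of $\lambda_{\Gamma,i}$ is contraction along $\Gamma$ followed by $\mu_i$. (For $\GA$, it applies $t$ to the factors with $i(x)=1$, and then applies $\mu_i$ to the rest.) So (R1) follows from \pref{fft}.

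By \pref{free}, $R_d$ is multigraded. Each piece is a tensor product of symmetric powers, and so embeds in some $T_L$. Given $L'$, choose $d$ large and an injection $j\colon L'\to J$. Then $\mu_j$ identifies $T_{L'}$ with one of the pieces. This proves (R2).

Let $q\colon R_d\to T_{L'}$ be the projection to that piece. If $i$ is a bijection onto $j(L')$, then $q\mu_i$ is the permutation $j^{-1}i$ of tensor factors. Otherwise $q\mu_i=0$. Now let $f\colon T_L\to T_{L'}$ be equivariant. Then $\mu_jf$ is the matrix coefficient map of the $H_d$-invariant functional $\lambda_{\varnothing,j}f$. By \pref{fft}, it is a linear combination of contractions followed by maps $\mu_i$. So $f=q\mu_jf$ is a linear combination of diagrams.

The diagrams, taken up to orientation, are independent: composing them with $\lambda_{\varnothing,j}$ gives distinct members of the basis \pref{fft}. So $T$ is fully faithful. Finally, (R3) holds because each $\Hom_{\cD}(L,L')$ is finite dimensional, and vanishes when $\#L'>\#L$.
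\end{proof}

\section{The symmetric group}\label{s:sym}

\sub{Permutation modules and the diagram category}

\art{The modules $I_L$}\label{sym:dec}
Let $G=\fS$. Let $I_L\subset T_L$ be the span of the $e_\alpha$ with $\alpha\colon L\to\bN$ injective. Sorting functions by their fibers gives
\[
T_L\cong\bigoplus_\pi I_\pi,
\]
where $\pi$ runs over the set partitions of $L$, each regarded as its set of blocks. An injection $\phi\colon L'\to L$ gives a map $I_L\to I_{L'}$ by $e_\alpha\mapsto e_{\alpha\phi}$. So $I$ is a functor on $\cD_{\GA}$.

\art{Equivariant maps}\label{sym:hom}
These are found by counting orbits.

\begin{proposition}
The functors $T\colon\cD_{\fS}\to\Rep(\fS)$ and $I\colon\cD_{\GA}\to\Rep(\fS)$ are fully faithful.
\end{proposition}

\begin{proof}
An equivariant map $T_L\to T_{L'}$ is an invariant function of pairs $(\alpha,\beta)$ that has finite support in $\beta$ for each $\alpha$. Orbits of pairs correspond to set partitions $\pi$ of $L\amalg L'$, by taking the fibers of $\alpha\amalg\beta$. Within the orbit $\pi$, each $\alpha$ that occurs is paired with one $\beta$ if every block meets $L$, and with infinitely many otherwise. So the indicator functions of orbits of the first kind form a basis. The diagram $\pi$ acts as the sum of the indicator functions of $\pi$ and of all coarser partitions. This change of basis is unitriangular, which proves the claim for $T$.

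When $\alpha$ and $\beta$ are injective, the orbits of the first kind are given by $\beta=\alpha\phi$, for injections $\phi\colon L'\to L$. This proves the claim for $I$.
\end{proof}

\sub{\texorpdfstring{The ring $R_d$}{The ring Rd}}

\art{Verification of the criterion}\label{sym}
Let $\cI$ consist of the $I_L$, with one $L$ of each size.

\begin{theorem}
We have $R_d\cong\bigoplus_{S\subset\{1,\dots,d\}}I_S$, and {\rm(R1)--(R3)} hold.
\end{theorem}

\begin{proof}
The entry $g_{ij}$ is $1$ if $g(j)=i$, and $0$ otherwise. So entries are idempotent, and distinct entries in one row or column have product zero. It follows that $R_d$ is spanned by the monomials
\[
r_\alpha=\prod_{i\in S}g_{i,\alpha(i)},\qquad S\subset\{1,\dots,d\},\quad\alpha\colon S\to\bN\text{ injective}.
\]
They satisfy $hr_\alpha=r_{h\alpha}$. Suppose there is a non-trivial linear relation among them, and choose a term $r_\alpha$ in it with $S$ minimal. Choose $g$ so that $g^{-1}$ agrees with $\alpha$ on $S$, and sends the other $i\le d$ to indices that do not appear in the relation. Then $r_\alpha$ is the only term that is non-zero at $g$, a contradiction. This gives the decomposition of $R_d$, and hence (R2).

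Let $\lambda$ be an $H_d$-invariant functional on $T_L$, and let $\alpha\colon L\to\bN$ be any function. Suppose that $g$ and $g'$ have the same $(i,j)$ entries for $i\le d$ and $j\in\alpha(L)$. For each such $j$, the values $g(j)$ and $g'(j)$ are equal or both exceed $d$. So $g\alpha$ and $g'\alpha$ are $H_d$-conjugate. Thus $\lambda(ge_\alpha)$ is a function of finitely many entries in the first $d$ rows. These take only the values $0$ and $1$, so the function is a polynomial. This is (R1).

Condition (R3) follows from \pref{sym:dec} and \pref{sym:hom}.
\end{proof}

\section{Descriptions of the stable categories}\label{s:desc}

We now prove Theorem~\pref{main}. By \pref{criterion}, \pref{linear}, \pref{sym:hom} and \pref{sym}, the functor $T\colon\cD\to\Rep(G)$ satisfies the hypotheses of \pref{formal} and \pref{tensor} for all five groups. The functor $I\colon\cD_{\GA}\to\Rep(\fS)$ satisfies those of \pref{formal}.

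\sub{Diagrams and twisted commutative algebras}

\art{Proof of (a)}
The first assertion is \pref{formal}(i) together with \pref{tensor}. Since $\cD$ has finite dimensional $\Hom$ spaces, finite length modules over $\cD$ or $\cD^{\op}$ take finite dimensional values. Pointwise duality is therefore an anti-equivalence between $\Mod_{\cD}^{\fin}$ and $\Mod_{\cD^{\op}}^{\fin}$. It exchanges the defining properties of $\otimes_\#$ and $\otimes_*$, which gives the second assertion.\qed

\art{Proof of (b) for $G\ne\fS$}\label{tca}
An $A$-module means a module over $A$ in the category of direct sums of polynomial representations of $\GL(\bE)$, or of $\GL(\bE)\times\GL(\bE')$ when $G=\GL$. Schur--Weyl duality identifies that category with the category of functors on finite sets and bijections, with product
\[
(X\otimes Y)_L=\bigoplus_{L=L_1\amalg L_2}X_{L_1}\otimes Y_{L_2}.
\]
The generators of $A$ become a single edge, or a single point for $\GA$. So $A$ becomes the functor $L\mapsto\Hom_{\cD}(L,\varnothing)$, with disjoint union as multiplication. An $A$-module is then a functor $X$ with associative unital natural maps
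\[
\Hom_{\cD}(L_1,\varnothing)\otimes X_{L_2}\to X_{L_1\amalg L_2}.
\]
Every diagram is uniquely the disjoint union of a diagram with empty target and a bijection. Hence $\Mod_A=\Mod_{\cD^{\op}}$.

By definition, $X\ast^AY$ is obtained by applying to $X(\bE_1)\otimes Y(\bE_2)$ the right adjoint of the functor $Z\mapsto Z(\bE_1\oplus\bE_2)$, from $A$-modules to $A(\bE_1)\otimes A(\bE_2)$-modules. (For $\GL$, both variables are doubled.) In terms of finite sets, that functor is restriction along $\amalg$. So $\ast^A=\otimes_*$, and (a) applies.\qed

\art{Proof of (b) for $G=\fS$}
Let $A=\Sym(\bE)$, so that $A$-modules are $\FI$-modules. Applying \pref{formal}(i) to $I$ and dualizing gives $\Rep(\fS)\simeq\Mod_A^{\fin}\simeq\Rep(\GA)$.

For the Serre quotient, we use the fact that submodules of finitely generated $\FI$-modules over $\bC$ are finitely generated \cite[Theorem~1.3]{CEF}. This is already needed to define the quotient. Put $\Theta X=\varinjlim X_L$, the limit over finite subsets $L\subset\bN$. The functor $\Theta$ is exact, and sends $Q_L=\bC[\Hom_{\FI}(L,-)]$ to $I_L$. So it maps $\Mod_A^{\rm fg}$ to $\Rep(\fS)$. It kills a finitely generated module exactly when the module vanishes on large sets, that is, when it has finite length.

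For $M\in\Rep(\fS)$ and a finite set $L\subset\bN$, let $(\Sigma M)_L$ be the subspace fixed by the pointwise stabilizer of $L$. This is an $\FI$-module, in which an injection acts through any element of $\fS$ extending it. The functor $\Sigma$ is left-exact, and $\Sigma I_L=Q_L$. Since $M$ embeds in a finite sum of $I_L$'s, the module $\Sigma M$ is finitely generated. We have $\Theta\Sigma M=M$. The natural map $X\to\Sigma\Theta X$ becomes an isomorphism under $\Theta$, so its kernel and cokernel have finite length. Thus $\Theta$ and $\Sigma$ induce quasi-inverse equivalences between $\Mod_A^{\rm fg}/\Mod_A^{\fin}$ and $\Rep(\fS)$.\qed

\art{Simple and injective objects}
Weyl's construction in infinite rank is now a corollary. Take $(\Lambda,K)=(\cD,T)$ for $G\ne\fS$, and $(\Lambda,K)=(\cD_{\GA},I)$ for $G=\fS$. Every diagram in $\Lambda$ is a bijection or lowers cardinality. So the simple $\Lambda$-modules are the irreducible representations $W$ of the groups $\Aut(L)$, extended by zero, and their projective covers are the modules $P_L\otimes_{\Aut(L)}W$.

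Let $K_{[L]}\subset K_L$ be the common kernel of the diagrams that lower cardinality. By \pref{formal}(i), the representations $\Hom_{\Aut(L)}(W,K_{[L]})$ list the simple objects of $\Rep(G)$ without repetition. Their injective envelopes are the representations $\Hom_{\Aut(L)}(W,K_L)$.

\sub{Universal property, Schur functors and specialization}

\art{Proof of (c)}
By \pref{tensor}, we must identify symmetric monoidal functors $\cD\to\cA$ with $\cT(\cA)$. The one-point sets carry the structure of \pref{structured} in $\cD$. Call a diagram {\bf elementary} if it is a bijection, or the disjoint union of a structure map and an identity. Every diagram is a composite of elementary ones. So evaluation on one-point sets is fully faithful. It remains to extend $L\mapsto E^{\otimes L}$ to a functor on $\cD$, for each $E\in\cT(\cA)$.

For $G\ne\fS$, let diagrams act by contraction and permutation, exactly as for $T$. For $\fS$ we use the usual normal form for Frobenius algebras (compare \cite{La}). Let $m^{(p)}\colon E^{\otimes p}\to E$ and $\Delta^{(q)}\colon E\to E^{\otimes q}$ be the iterated product and coproduct, where $p\ge1$, $q\ge0$ and $\Delta^{(0)}=\eta$. Let a block with $p$ sources and $q$ targets act by $\Delta^{(q)}m^{(p)}$.

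It is enough to check that this rule respects following a diagram by an elementary one. For bijections, $\Delta$ and $\eta$, this follows from the coalgebra axioms. For $m$ applied to two targets of one block, it follows from $m\Delta=1$. For $m$ applied to targets of different blocks, the last relation in \pref{structured} and its mirror image, which holds by commutativity and cocommutativity, give
\[
(1\otimes m\otimes1)(\Delta\otimes\Delta)=(1\otimes\Delta m)(\Delta\otimes1)=\Delta^{(3)}m.
\]
Composing with $\Delta^{(q-1)}\otimes1\otimes\Delta^{(q'-1)}$ yields
\[
(1^{\otimes(q-1)}\otimes m\otimes1^{\otimes(q'-1)})(\Delta^{(q)}\otimes\Delta^{(q')})=\Delta^{(q+q'-1)}m.
\]
Since $m$ is associative, the two blocks merge as required.\qed

\art{Proof of (d)}
The functor $M\mapsto S_M$ is a left-exact tensor functor by construction. We have $S_{T_L}(E)=E^{\otimes L}$ and $S_M(\bU)=M$. A copresentation of $M$ shows that $S_M$ preserves finite dimensionality and injections, and that $M=\bigcup_dS_M(\bC^d)$.

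Every finite dimensional object $E$ of $\cT(\Vect)$ embeds in some $\bC^d$. For the classical groups, send a basis with Gram matrix $c$ to $\sigma(0,c)$. For $\GA$, send a basis $v$ to $\sigma(u,0)$, where $u_x=t(v_x)e_1$. For $\fS$, the dual $B=E^*$ is a commutative unital algebra, and $m^*\colon B\to B\otimes B$ is a bimodule map that splits the multiplication. So $B$ is separable, and a commutative separable $\bC$-algebra is a finite product of copies of $\bC$. For a primitive idempotent $p$ we have $m^*(p)\in pB\otimes Bp$, which forces $m^*(p)=p\otimes p$. Hence $E\cong\bC^n$ with its standard structure.

Now let $\theta\colon S_M\to S_N$ be a natural transformation on $\cT_1$. Its values on the $\bC^d$ assemble into a linear map $f\colon M\to N$. This map is equivariant, because $G\cap\GL(\bC^d)$ acts on $\bC^d$ by automorphisms. It is the unique map for which $S_f$ and $\theta$ agree on every $\bC^d$. They then agree on every $E$, since an embedding $E\to\bC^d$ induces an injection $S_N(E)\to S_N(\bC^d)$.\qed

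\art{Specialization via invariants}
Finally, we compare $S_M$ with the functor that \cite{SS} defines by invariants. Let $\bU=E\oplus E'$, where $E$ is the standard object of some finite rank, even or odd. The complement $E'$ is the orthogonal one for the classical groups, and the coordinate one otherwise. Let $H\subset G$ be the subgroup that fixes $E$ pointwise and preserves $E'$.

For any finite dimensional $W\subset E'$, some $h\in H$ satisfies $hW\cap W=0$. An $H$-fixed tensor in $(E\oplus W)^{\otimes L}$ also lies in $(E\oplus hW)^{\otimes L}$, and hence in $E^{\otimes L}$. Thus $T_L^H=E^{\otimes L}$, and \pref{formal}(ii) gives
\[
S_M(E)=M^H.
\]
For $\GA$, the diagonal torus of $H$ has the same invariants as $H$ on each $T_L$, and therefore on each $M$. So in that case $M\mapsto S_M(E)$ is exact.

\end{document}
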